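\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\newproof{proof}{Proof}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RH}{\mathcal{RH}_\infty}
\newcommand{\He}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{frontmatter}

\title{On the Phase Robustness of a Feedback System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that matrix phases measure feedback robustness exactly, and that the resulting margin can be optimized over controllers. The basis is a boundary interpolation theorem: every matrix permitted by a feasible, open, frequency-wise specification with connected sections is attained by a stable real rational system that meets the specification. It follows that the infimal phase of a perturbation destabilizing a stable system $G$ is $\pi-\Phi_\infty(G)$. This settles the conjectured necessity of the small phase theorem, with no symmetry assumption. For perturbations bounded in both gain and phase, we give a linear matrix inequality test that is necessary and sufficient. We then prove that robust stabilization against perturbations with phases smaller than $\pi/2$ is a convex problem after a change of variables, although the specification is not convex. For square plants it reduces to a finite-dimensional convex problem involving a fractional power of a matrix.
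\end{abstract}

\begin{keyword}
phases \sep sectorial matrices \sep small phase theorem \sep boundary interpolation \sep robust stabilization \sep Pick matrix

\vskip 3pt

\MSC[2010] 15A60 \sep 30E05 \sep 47A57 \sep 93B36 \sep 93D09
\end{keyword}

\end{frontmatter}

\section{Introduction}
Two complex scalars $g$ and $h$ form a singular feedback loop when $1+gh=0$, that is, when
\[
|g||h|=1 \quad\text{and}\quad \angle g+\angle h=\pi \ \mbox{ mod $2\pi$}.
\]
Ruling out either equation is enough. The first choice leads to small gain conditions and the second to small phase conditions.

For multivariable systems, the gain theory is complete. Let $\RH$ denote the stable proper rational matrices with real coefficients. The small gain theorem and its converse \cite{Zhou} state that, for $G\in\RH$,
\begin{equation}\label{gainmargin}
\inf\{\|H\|_\infty : H\in\RH,\ (G,H)\text{ is unstable}\}=\|G\|_\infty^{-1}.
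\end{equation}
Moreover, the largest margin that a controller can achieve is determined by a finite-dimensional criterion of Pick or Riccati type \cite{Kimura,Glover,Zhou}.

The phase theory is more recent. Wang, Chen, Khong and Qiu \cite{WCKQ} took the canonical angles \cite{FurtadoJohnson} of a sectorial matrix as its phases. They determined when $I+AB$ keeps its rank as $B$ ranges over a cone of phase-bounded matrices, or over the union of such a cone and a ball. A small phase theorem for systems followed \cite{CDC,SICON}, with a quantity $\Phi_\infty(G)$ in the role of $\|G\|_\infty$. Three questions remained.

The first is whether the small phase condition is necessary, as conjectured in \cite[Conjecture 1]{CDC}. A destabilizing \emph{complex} matrix at one frequency is easy to find \cite{WCKQ,Ringh}. The difficulty is to extend it to a \emph{real} rational system that obeys the phase bound at every frequency. The question is recorded as open in \cite{Liang}. To our knowledge it has been answered only under extra hypotheses, notably for symmetric systems \cite{Yang}.

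The second concerns perturbations bounded in gain and phase at once, so that the union of a ball and a cone is replaced by their intersection. This problem goes back to Tits, Balakrishnan and Lee \cite{Tits}. Liang, Zhao and Qiu \cite{Liang} named it the sectored-disk problem and improved the known sufficient conditions.

The third is synthesis. Tolerating perturbations with phases in $[-\gamma,\gamma]$ requires closed-loop phases in $(-\pi+\gamma,\pi-\gamma)$. For $\gamma=\pi/2$ this is positive real control \cite{Sun}. For $\gamma<\pi/2$ the admissible closed-loop responses do not form a convex set, and we know of no exact solution for multivariable plants.

In this paper, we answer the first two questions, and the third for $\gamma<\pi/2$.
\begin{enumerate}
\item Theorem~\ref{thm:converse} is the small phase theorem with necessity, for frequency-dependent bounds and any $G\in\RH$. It gives the counterpart of (\ref{gainmargin}):
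\begin{equation}\label{phasemargin}
\inf\{\Phi_\infty(H): H\in\RH\text{ is sectorial},\ (G,H)\text{ is unstable}\}=\pi-\Phi_\infty(G).
\end{equation}
\item Theorem~\ref{thm:disk} solves the sectored-disk problem by a linear matrix inequality (LMI) whose size is linear in the dimension.
\item Theorem~\ref{thm:convex} parametrizes all robustly stabilizing controllers by a convex cone, for any generalized plant. For square plants, Theorem~\ref{thm:pick} decides their existence by a finite-dimensional convex problem. Zeros of any multiplicity are allowed, including zeros on the imaginary axis.
\end{enumerate}
All three use one interpolation result, Theorem~\ref{thm:interp}.

\section{Phase-bounded matrices and systems}
We write $\He C=(C+C^*)/2$, and $W(C)$ for the numerical range of $C\in\mathbb{C}^{n\times n}$. The matrix $C$ is sectorial if $0\notin W(C)$. Its extreme phases $\underline{\phi}(C)$ and $\overline{\phi}(C)$ are then the extreme arguments of the points of $W(C)$, and they differ by less than $\pi$ \cite{WCKQ}. For $0<\beta-\alpha\leq2\pi$, let
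\[
S(\alpha,\beta)=\{re^{i\theta}: r>0,\ \alpha<\theta<\beta\},\qquad
\mathcal{C}(\alpha,\beta)=\{C: W(C)\subset S(\alpha,\beta)\}.
\]
Thus $\mathcal{C}(\alpha,\beta)$ is the open cone of sectorial matrices with phases in $(\alpha,\beta)$. It is connected, since the segment from $C$ to $cI$, with $c\in W(C)$, does not leave it.

A system $H\in\RH$ is called sectorial if $H(i\omega)$ is sectorial for all $\omega\in[0,\infty]$. For any square $G\in\RH$, define
\[
\Phi_\infty(G)=\sup\{|\angle c| : 0\neq c\in W(G(i\omega)),\ \omega\in[0,\infty]\},
\]
where $\angle c\in(-\pi,\pi]$ and $\Phi_\infty(0)=0$. The loop $(G,H)$ is stable if $\det(I+GH)$ has no zero in the closed right half plane, including infinity. Throughout,
\[
z=z(s)=\frac{1-s}{1+s}
\]
maps the right half plane onto the unit disk.

The first lemma is a form of the static results in \cite{WCKQ,Ringh}. We include the short proof.

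\begin{lemma}\label{lem:static}
Let $A\in\mathbb{C}^{n\times n}$. Then $I+AB$ is singular for some $B\in\mathcal{C}(\alpha,\beta)$ if and only if $W(A)$ meets $S(\pi-\beta,\pi-\alpha)$.
\end{lemma}

\begin{proof}
The matrix $I+AB$ is singular if and only if there is $u\neq0$ with $By=u$, where $y=-Au$. In that case $y\ne0$ and $u^*Au=-\overline{y^*By}\in S(\pi-\beta,\pi-\alpha)$.

Conversely, let $u^*Au=re^{i(\pi-\theta)}$ with $r>0$ and $\alpha<\theta<\beta$. Put $y=-Au$ and $v=e^{-i\theta}u$, so that $y^*v=r$. The matrix
\[
P=\frac{vv^*}{r}+I-\frac{yy^*}{y^*y}
\]
is positive definite and satisfies $Py=v$. Take $B=e^{i\theta}P$.
\end{proof}

The second lemma says that the phase of a scalar system can be shaped freely, as long as its gain is not prescribed.

\begin{lemma}\label{lem:shape}
Let $\mathcal{J}\subset[0,\infty]\times\mathbb{R}$ be open. Suppose that each section $\mathcal{J}_\omega$ is a nonempty interval and that $0\in\mathcal{J}_0\cap\mathcal{J}_\infty$. Then there is a scalar $m\in\RH$ such that, for every $\omega\in[0,\infty]$, the number $m(i\omega)$ is nonzero and has an argument in $\mathcal{J}_\omega$.
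\end{lemma}

\begin{proof}
A partition of unity gives a continuous $\theta$ with $\theta(\omega)\in\mathcal{J}_\omega$ and $\theta(0)=\theta(\infty)=0$. Its odd extension is a continuous function of $z$ on the unit circle. By Fej\'er's theorem, it is a uniform limit of functions $\operatorname{Im}f(z)$, where $f$ is a real polynomial. The graph of $\theta$ is a compact subset of $\mathcal{J}$. Hence we may take for $m$ a Taylor polynomial of $e^{f(z)}$, with $f$ close enough and the degree high enough.
\end{proof}

\section{Boundary interpolation}
In the proof of (\ref{gainmargin}), a complex matrix at one frequency is extended to a real system by means of all-pass factors. These preserve gains but not phases. We use instead a function that climbs from $0$ to $1$ near one frequency while remaining almost real. Such peak functions are a classical tool for function algebras \cite{Bishop}. The geometric spacing of poles below is familiar from constant-phase filters \cite{Oustaloup}.

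\begin{lemma}\label{lem:peak}
Let $\omega_0\in\mathbb{R}$ and $\epsilon>0$. There is a stable proper rational function $p$, with complex coefficients, such that
\begin{enumerate}[(i)]
\item $p(i\omega_0)=1$;
\item $0\leq\He p\leq1$ and $|\operatorname{Im}p|\leq\epsilon$ on the imaginary axis;
\item $|p(s)|\leq\epsilon$ whenever $\He s\geq0$ and $|s-i\omega_0|\geq\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\geq4/\epsilon$ be an integer, let $a_k=2^{-k}\epsilon^2$, and set
\[
p(s)=\frac1K\sum_{k=1}^K\frac{a_k}{s-i\omega_0+a_k}.
\]
Properties (i) and (iii) are immediate. At $s=i(\omega_0+t)$ with $t\ne0$, the $k$th term has real part in $[0,1]$. Its imaginary part has modulus at most $\min\{a_k/|t|,|t|/a_k\}$. These minima form two geometric series of ratio $1/2$, so they sum to at most $4$.
\end{proof}

Let $\mathcal{V}$ be a subspace of $\mathbb{C}^{n\times n}$ that is closed under entrywise conjugation, for example the whole space or a block diagonal structure. A \emph{specification} is a relatively open set $\mathcal{U}\subset[0,\infty]\times\mathcal{V}$. Its sections are denoted by $\mathcal{U}_\omega$, and it defines the class
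\[
\mathfrak{U}=\{H\in\RH : H(i\omega)\in\mathcal{U}_\omega\text{ for all }\omega\in[0,\infty]\}.
\]

\begin{theorem}\label{thm:interp}
Let $H_0\in\mathfrak{U}$, $0<\omega_0<\infty$, and $\delta>0$. Let $Z$ lie in the connected component of $\mathcal{U}_{\omega_0}$ that contains $H_0(i\omega_0)$. Then there is $H\in\mathfrak{U}$ with $H(i\omega_0)=Z$. Moreover, $H$ can be chosen so that $\|H(s)-H_0(s)\|\leq\delta$ at every point of the closed right half plane whose distance from $\{\pm i\omega_0\}$ is at least $\delta$.
\end{theorem}

\begin{proof}
Join $H_0(i\omega_0)$ to $Z$ by a path in $\mathcal{U}_{\omega_0}$. By Weierstrass' theorem and openness, the path can be taken in the form $H_0(i\omega_0)+\Gamma(t)$, $0\leq t\leq1$, where $\Gamma$ is a polynomial with coefficients in $\mathcal{V}$ and $\Gamma(0)=0$. The set
\[
\mathcal{K}=\{(\omega,H_0(i\omega)):\omega\in[0,\infty]\}\cup\{(\omega_0,H_0(i\omega_0)+\Gamma(t)):0\leq t\leq1\}
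\]
is a compact subset of $\mathcal{U}$. Take $p$ from Lemma~\ref{lem:peak} with $\epsilon<\omega_0$, and define
\[
F(s)=\Gamma(p(s)),\qquad \tilde F(s)=\overline{F(\bar s)},\qquad H_\epsilon=H_0+F+\tilde F .
\]
Then $H_\epsilon\in\RH$, and its values lie in $\mathcal{V}$.

Let $\epsilon\to0$ with $\Gamma$ fixed. By (iii), $\tilde F(i\omega)=O(\epsilon)$ uniformly for $\omega\in[0,\infty]$. If $|\omega-\omega_0|\geq\epsilon$, then also $F(i\omega)=O(\epsilon)$, so $H_\epsilon(i\omega)=H_0(i\omega)+O(\epsilon)$. If $|\omega-\omega_0|<\epsilon$, then (ii) gives
\[
H_\epsilon(i\omega)=H_0(i\omega_0)+\Gamma(\He p(i\omega))+O(\epsilon).
\]
Thus the graph of $H_\epsilon$ lies in an $O(\epsilon)$-neighborhood of $\mathcal{K}$.

By (i), $Z-H_\epsilon(i\omega_0)=O(\epsilon)$. Write this difference as $E_1+iE_2$ with real $E_1,E_2\in\mathcal{V}$, and set
\[
H(s)=H_\epsilon(s)+E_1+E_2\,\frac{s-\omega_0}{s+\omega_0}.
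\]
Then $H(i\omega_0)=Z$, and $H\in\mathfrak{U}$ for small $\epsilon$. The last assertion follows from (iii).
\end{proof}

As a consequence, robust stability can be tested one frequency at a time with no loss.

\begin{corollary}\label{cor:pointwise}
Suppose that $\mathfrak{U}$ is nonempty, that every $\mathcal{U}_\omega$ is connected, and that $t\,\mathcal{U}_\omega\subset\mathcal{U}_\omega$ for $0<t\leq1$. Let $G\in\RH$. Then $(G,H)$ is stable for all $H\in\mathfrak{U}$ if and only if
\begin{equation}\label{pointwise}
\det(I+G(i\omega)B)\neq0\quad\text{for all }\omega\in[0,\infty]\text{ and }B\in\mathcal{U}_\omega .
\end{equation}
\end{corollary}

\begin{proof}
Assume (\ref{pointwise}) and let $H\in\mathfrak{U}$. For each $t\in[0,1]$, the function $\det(I+tGH)$ has no zero on the extended imaginary axis. Its number of zeros in the right half plane is therefore independent of $t$, and that number is zero at $t=0$.

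Now suppose that (\ref{pointwise}) fails at $(\omega_0,B)$. We may assume $0<\omega_0<\infty$. Indeed, if $\omega_0$ is an endpoint, then $G(i\omega)B$ has an eigenvalue $\lambda_\omega$ tending to $-1$ as $\omega\to\omega_0$. So (\ref{pointwise}) also fails at $(\omega,-B/\lambda_\omega)$, which lies in $\mathcal{U}$ for $\omega$ near $\omega_0$. Theorem~\ref{thm:interp} now gives $H\in\mathfrak{U}$ with $H(i\omega_0)=B$, and $(G,H)$ is unstable.
\end{proof}

In the gain case, the order of the interpolant can be bounded in terms of $n$ alone. For phases, no such construction exists.

\begin{eg}
Let $v=[1\ \ i]^T/\sqrt2$ and $Z=I+(\chi-1)vv^*$ with $\chi>1$. All phases of $Z$ are zero. Let $0<\nu<1$, and suppose that $H\in\RH$ has values in $\mathcal{C}(-\nu\pi/2,\nu\pi/2)$ on the extended axis and satisfies $H(i)=Z$. We claim that its McMillan degree $N$ obeys
\[
N\geq\tfrac14(1-\nu)\log\chi .
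\]
The function $v^*Hv$ equals $\chi$ at $i$ and $1$ at $-i$. Composing it with an automorphism of the right half plane gives a rational $g$ of degree at most $N$, with $g(0)=\chi$, $g(\infty)=1$, and $|\angle g|<\nu\pi/2$ on the closed right half plane. Let $D(\tau)=\frac{d}{d\tau}\log|g(e^\tau)|$. The Schwarz--Pick lemma applied to $\log g$ gives $|D|\leq\nu$.

Each zero or pole $\zeta$ of $g$ lies in the open left half plane and contributes $\pm\He\frac{e^\tau}{e^\tau-\zeta}$ to $D$. This differs from a unit step at $\log|\zeta|$, with the same sign, by at most $e^{-|\tau-\log|\zeta||}$. Hence $D$ is an integer-valued function plus an error $E$ with $\int|E|\leq4N$. Where the integer is nonzero we have $|E|\geq1-\nu$. Thus $|D|\leq|E|/(1-\nu)$ everywhere, and integration proves the claim.
\end{eg}

\section{Necessity of the small phase condition}
Let $\alpha(\omega)$ and $\beta(\omega)$ be continuous on $[0,\infty]$ with $0<\beta-\alpha\leq2\pi$. Since real systems take real values at $\omega=0$ and $\omega=\infty$, we assume $\alpha<0<\beta$ at these two frequencies.

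\begin{theorem}\label{thm:converse}
Let $G\in\RH$ be square. The loop $(G,H)$ is stable for every $H\in\RH$ satisfying $H(i\omega)\in\mathcal{C}(\alpha(\omega),\beta(\omega))$ on $[0,\infty]$ if and only if
\[
W(G(i\omega))\cap S(\pi-\beta(\omega),\pi-\alpha(\omega))=\emptyset\quad\text{for all }\omega\in[0,\infty].
\]
\end{theorem}

\begin{proof}
The sets $\mathcal{U}_\omega=\mathcal{C}(\alpha(\omega),\beta(\omega))$ are connected cones and form an open specification. By Lemma~\ref{lem:shape}, the class $\mathfrak{U}$ contains a system of the form $mI$. The result follows from Corollary~\ref{cor:pointwise} and Lemma~\ref{lem:static}.
\end{proof}

Taking constant symmetric bounds gives the following.

\begin{corollary}\label{cor:margin}
Let $0<\gamma\leq\pi$. The loop $(G,H)$ is stable for every sectorial $H\in\RH$ with $\Phi_\infty(H)<\gamma$ if and only if $\Phi_\infty(G)\leq\pi-\gamma$. In particular, (\ref{phasemargin}) holds whenever $\Phi_\infty(G)>0$.
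\end{corollary}

The conjecture in \cite{CDC} is phrased with $\Phi_\infty(H)\leq\gamma$ and $\Phi_\infty(G)<\pi-\gamma$. Corollary~\ref{cor:margin} proves it for $0<\gamma<\pi$ whenever $\Phi_\infty(G)\neq\pi-\gamma$. In the case of equality that phrasing can fail even for scalars. The system $G=1/(s+1)$ has $\Phi_\infty(G)=\pi/2$, yet no $H$ with $\Phi_\infty(H)\leq\pi/2$ destabilizes it.

\begin{remark}
The sets $\mathcal{C}(\alpha,\beta)\cap\mathcal{V}$ are connected whenever $I\in\mathcal{V}$, and they remain so under a gain bound. Corollary~\ref{cor:pointwise} therefore also shows that the frequency-wise determinant conditions underlying the structured indices of \cite{Tits,Woolcock} are necessary for the corresponding open classes of real rational perturbations.
\end{remark}

\section{Simultaneous gain and phase bounds}
For $\rho>0$ and $0<\beta-\alpha<\pi$, put $\eta_1=e^{i(\pi/2-\beta)}$ and $\eta_2=e^{-i(\pi/2+\alpha)}$. The sectored disk is
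\[
\mathcal{D}[\rho,\alpha,\beta]=\{B\in\mathbb{C}^{n\times n}: \overline{\sigma}(B)\leq\rho,\ \He(\eta_1B)\geq0,\ \He(\eta_2B)\geq0\}.
\]
The usual test for the nonsingularity of $I+AB$ combines these three constraints with scalar multipliers, and so evaluates them on a single vector $y$. We show that evaluating them on the span of $y$ and $By$ is exact. Gram matrix descriptions of this kind are used for other operator classes in \cite{Bousselmi}. The rank reduction in the proof is the standard one \cite{Pataki}.

\begin{theorem}\label{thm:disk}
Let $A\in\mathbb{C}^{n\times n}$. Then $I+AB$ is singular for some $B\in\mathcal{D}[\rho,\alpha,\beta]$ if and only if there exist $X\geq0$ with $\tr X=1$ and $p,q\in\mathbb{C}$ such that
\begin{equation}\label{lmi}
\begin{bmatrix}\rho\Gamma&M\\M^*&\rho\Gamma\end{bmatrix}\geq0,\qquad \He(\eta_1M)\geq0,\qquad \He(\eta_2M)\geq0,
\end{equation}
where
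\[
\Gamma=\begin{bmatrix}a&c\\\bar c&1\end{bmatrix},\quad
M=\begin{bmatrix}c&q\\1&p\end{bmatrix},\quad
a=\tr(A^*AX),\quad c=-\tr(A^*X).
\]
\end{theorem}

\begin{proof}
Suppose $I+AB$ is singular. Choose a unit vector $u$ with $By=u$, where $y=-Au$. Let $X=uu^*$ and $Y=[y\ \ u]$. Then $Y^*Y=\Gamma$, and $Y^*BY$ has the form of $M$. The inequalities (\ref{lmi}) follow by congruence from those defining $\mathcal{D}[\rho,\alpha,\beta]$.

Conversely, suppose (\ref{lmi}) holds. Consider the compact convex set of all $X\geq0$ with trace one and the same value of $c$. Increasing $a$ preserves (\ref{lmi}), so we may replace $X$ by an extreme point of this set at which $a$ is largest. The set is cut out by three real linear equations, whereas the Hermitian matrices supported on a two-dimensional subspace form a space of real dimension four. Hence the extreme point has rank one, say $X=uu^*$.

Let $y=-Au$ and $Y=[y\ \ u]$, so that $\Gamma=Y^*Y$. Define $B=(Y^\dagger)^*MY^\dagger$, where $Y^\dagger$ is the Moore--Penrose inverse. Congruence by $Y^\dagger$ in (\ref{lmi}), together with $YY^\dagger\leq I$, shows that $B\in\mathcal{D}[\rho,\alpha,\beta]$. The first inequality in (\ref{lmi}) also shows that $M$ and $M^*$ vanish on $\ker Y$, whence $Y^*BY=M$. The first column of this identity reads $Y^*By=Y^*u$. Both $By$ and $u$ lie in the range of $Y$, so $By=u$. Thus $I+AB$ is singular.
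\end{proof}

\begin{eg}
Let $\rho=1$, $\alpha=-\beta$, and $A=\left[\begin{smallmatrix}0&-k\\0&0\end{smallmatrix}\right]$ with $k>0$. For $k\geq1$, the vectors $u=[0\ \ 1]^T$ and $y=-Au$ satisfy $\|u\|\leq\|y\|$ and $y^*u=0$. Scalar multipliers therefore certify nothing, however small $\beta$ is. On the other hand, $\det(I+AB)=1-kB_{21}$. As $\beta\to0$, the sectored disk decreases to $\{0\leq B\leq I\}$, on which $|B_{21}|\leq1/2$. So for each $k<2$, Theorem~\ref{thm:disk} certifies nonsingularity once $\beta$ is small.
\end{eg}

The test is also exact for systems. Let $\rho,\alpha,\beta$ be continuous on $[0,\infty]$, with $\rho>0$, $0<\beta-\alpha<\pi$, and $\alpha<0<\beta$ at the endpoints. For small $\epsilon>0$, let $\mathfrak{U}_\epsilon$ be the class of $H\in\RH$ such that, for all $\omega\in[0,\infty]$,
\[
\overline{\sigma}(H(i\omega))<\rho(\omega)+\epsilon,\qquad H(i\omega)\in\mathcal{C}(\alpha(\omega)-\epsilon,\beta(\omega)+\epsilon).
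\]

\begin{corollary}
Let $G\in\RH$ be square. There is $\epsilon>0$ such that $(G,H)$ is stable for all $H\in\mathfrak{U}_\epsilon$ if and only if (\ref{lmi}) is infeasible for $A=G(i\omega)$ at every $\omega\in[0,\infty]$.
\end{corollary}

\begin{proof}
For small $\epsilon$ the sections are convex and invariant under scaling down. The class $\mathfrak{U}_\epsilon$ contains a small multiple of a system $mI$ from Lemma~\ref{lem:shape}. Hence Corollary~\ref{cor:pointwise} applies.

If (\ref{lmi}) is always infeasible, then $\det(I+G(i\omega)B)$ has no zero on the compact set of pairs $(\omega,B)$ with $B$ in the sectored disk at $\omega$. By compactness, (\ref{pointwise}) holds for small $\epsilon$.

Otherwise the determinant vanishes at one such pair. Let $B_\delta=B+\delta e^{i(\alpha+\beta)/2}I$, which lies in $\mathcal{C}(\alpha,\beta)$. The matrix $G(i\omega)B_\delta$ has an eigenvalue $\lambda_\delta$ tending to $-1$ as $\delta\to0$. For any $\epsilon>0$, the matrix $-B_\delta/\lambda_\delta$ violates (\ref{pointwise}) once $\delta$ is small.
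\end{proof}

\section{Convexity of phase-robust synthesis}
Consider a generalized plant with a control loop and a perturbation loop. By the Youla parametrization \cite{Zhou}, the stabilizing controllers correspond to $Q\in\RH$, and the system seen by the perturbation is
\[
T=T_1+T_2QT_3 .
\]
Here $T_1,T_2,T_3\in\RH$ are fixed and $T_1$ is square. For gain-bounded perturbations one minimizes $\|T\|_\infty$. For phase-bounded perturbations, Corollary~\ref{cor:margin} identifies the right requirement.

\begin{lemma}\label{lem:spec}
Let $0<\gamma<\pi/2$ and $\alpha=\pi-\gamma$. The condition
\begin{equation}\label{spec}
T(i\omega)\in\mathcal{C}(-\alpha,\alpha)\quad\text{for all }\omega\in[0,\infty]
\end{equation}
holds if and only if every $T'\in\RH$ sufficiently close to $T$ in norm forms a stable loop with every sectorial $H\in\RH$ satisfying $\Phi_\infty(H)\leq\gamma$.
\end{lemma}

\begin{proof}
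If (\ref{spec}) holds, then $\Phi_\infty(T')<\pi-\gamma$ for all $T'$ near $T$. If it fails, then some $W(T(i\omega))$ meets the closure of $S(\pi-\gamma,\pi+\gamma)$. In that case $\Phi_\infty(T-\epsilon I)>\pi-\gamma$ for every $\epsilon>0$. Apply Corollary~\ref{cor:margin} in both cases.
\end{proof}

The cone $\mathcal{C}(-\alpha,\alpha)$ is not convex for $\alpha>\pi/2$. However, it is a union of rotated copies of the cone of strictly accretive matrices. The rotation is a scalar, so it can be absorbed into the Youla parameter. Rantzer and Megretski \cite{RM} used the same kind of change of variables for rank-one parametric uncertainty. Here it applies to a full matrix perturbation.

\begin{theorem}\label{thm:convex}
Let $\pi/2<\alpha\leq\pi$. A parameter $Q\in\RH$ satisfies (\ref{spec}) if and only if $Q=R/m$ for some $R\in\RH$ and some scalar $m\in\RH$ such that, on $[0,\infty]$,
\begin{equation}\label{convex}
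m(i\omega)\in S(\pi/2-\alpha,\alpha-\pi/2),\qquad \He\,(mT_1+T_2RT_3)(i\omega)>0 .
\end{equation}
The pairs $(m,R)$ satisfying (\ref{convex}) form a convex cone.
\end{theorem}

\begin{proof}
A matrix $C$ lies in $\mathcal{C}(-\alpha,\alpha)$ if and only if $\He(e^{i\theta}C)>0$ for some $|\theta|<\alpha-\pi/2$. Sufficiency is clear. For necessity, note that the interval $(-\pi/2-\underline{\phi}(C),\pi/2-\overline{\phi}(C))$ is nonempty and meets $(\pi/2-\alpha,\alpha-\pi/2)$.

Suppose (\ref{convex}) holds. Then $\He m>0$ on the extended axis, and hence on the closed right half plane. Thus $Q=R/m\in\RH$. Since $mT=mT_1+T_2RT_3$, condition (\ref{spec}) follows.

Conversely, suppose (\ref{spec}) holds, and let
\[
\mathcal{J}_\omega=\{\theta:|\theta|<\alpha-\pi/2,\ \He(e^{i\theta}T(i\omega))>0\}.
\]
These sets form an open subset of $[0,\infty]\times\mathbb{R}$, and each is a nonempty interval. At $\omega=0$ and $\omega=\infty$ the matrix $T(i\omega)$ is real, so the interval is symmetric and contains $0$. Take $m$ from Lemma~\ref{lem:shape} and put $R=mQ$. Convexity holds because $\alpha-\pi/2\leq\pi/2$.
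\end{proof}

Restricting $m$ and $R$ to polynomials in $z$ of a given degree turns (\ref{convex}) into an LMI, by the Kalman--Yakubovich--Popov lemma \cite{Rantzer}. Such polynomials are dense in $\RH$. Hence (\ref{spec}) is achievable if and only if one of these LMIs is feasible. For square plants, the next section removes the need to let the degree grow.

\section{A Pick criterion for square plants}
Assume that $T_2$ and $T_3$ are $n\times n$, with determinants not identically zero. Write $T_2=\Theta_2O_2$ and $T_3=O_3\Theta_3$, where $\Theta_2,\Theta_3$ are square, rational and inner, and $O_2,O_3$ are stable and nonsingular in the open right half plane. Let $d(s)$ be the real monic polynomial whose roots are the zeros of $\det T_2\det T_3$ in the open right half plane, with multiplicities, and let $N=\deg d$. The space
\[
\mathcal{M}=\Theta_3^{-1}\mathcal{H}_2^n\ominus\Theta_2\mathcal{H}_2^n
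\]
consists of rational functions and has dimension $N$. By construction,
\begin{equation}\label{orth}
\langle\Theta_2R\Theta_3w,w\rangle=0\quad\text{for all }w\in\mathcal{M}\text{ and all stable }R,
\end{equation}
where the inner product is that of $\mathcal{L}_2$ on the imaginary axis.

The first lemma is the positive real form of the bitangential Nevanlinna--Pick theorem \cite{Sarason,BGR}. We prove it in a version that allows zeros on the axis.

\begin{lemma}\label{lem:np}
Let $F\in\RH^{n\times n}$. There is $R\in\RH$ with $\He(F+T_2RT_3)(i\omega)>0$ on $[0,\infty]$ if and only if
\begin{enumerate}[(i)]
\item $\He\langle Fw,w\rangle>0$ for all nonzero $w\in\mathcal{M}$;
\item $\He x^*F(i\omega)x>0$ for all $\omega\in[0,\infty]$ and all nonzero $x\in\ker T_2(i\omega)^*\cup\ker T_3(i\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessity follows from (\ref{orth}). For sufficiency, we pass to the variable $z$ and work on the unit circle. Condition (ii) extends to negative frequencies by conjugation. It is enough to find a polynomial $R(z)$ with complex coefficients, because the data are real and we may then take real parts of the coefficients.

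Suppose there is none. The Hahn--Banach theorem gives a nonzero positive semidefinite matrix measure $\mu$ with
\begin{equation}\label{sep}
\He\int\tr(F\,d\mu)\leq0,\qquad \int\tr(T_2RT_3\,d\mu)=0\ \text{ for all polynomials }R .
\end{equation}
By the F. and M. Riesz theorem \cite{Garnett}, $T_3\,d\mu\,T_2=K\,d\theta$, where $K\in H^1$ and $K(0)=0$. Hence $\mu$ is the sum of $Z\,d\theta$, with $T_3ZT_2=K$, and finitely many atoms located where $\det T_2\det T_3=0$.

An atom $\Xi\Xi^*$ satisfies $(T_3\Xi)(T_2^*\Xi)^*=0$, so the row spaces of $T_3\Xi$ and $T_2^*\Xi$ are orthogonal. After multiplying $\Xi$ on the right by a unitary matrix, each of its columns lies in $\ker T_3$ or in $\ker T_2^*$. By (ii), a nonzero atom contributes a positive amount to the first expression in (\ref{sep}).

The function $\Theta_3Z\Theta_2=O_3^{-1}KO_2^{-1}$ is integrable and lies in the Smirnov class. It therefore belongs to $H^1$ \cite{Garnett}, and it vanishes at $0$. Thus $\vartheta Z\in H^1$ for the Blaschke product $\vartheta=\det\Theta_2\det\Theta_3$. If $q$ is the denominator of $\vartheta$, then the Hermitian function $|q|^2Z$ has no Fourier coefficients of index below $-N$. It is therefore a trigonometric polynomial, and $Z$ is rational with no poles on the circle.

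If $Z\neq0$, factor $\Theta_3Z\Theta_3^*=VV^*$, where $V$ is rational, analytic on the closed disk, and of full column rank in the open disk \cite{Youla}. Let $Y=\Theta_3^{-1}V$, so that $Z=YY^*$. Let $\Psi$ be the rational function equal to $Y^*\Theta_2$ on the circle. Then $V\Psi=\Theta_3Z\Theta_2$ is analytic in the disk and vanishes at $0$. By the rank condition, the same holds for $\Psi$. The columns of $Y$ are thus orthogonal to $\Theta_2H^2$, so they lie in $\mathcal{M}$. By (i), the density $Z$ also contributes a positive amount. This contradicts (\ref{sep}).
\end{proof}

The second lemma describes the interpolation data of the multiplier $m$. It opens the sector into a half plane, in the manner used for scalar margin problems in \cite{KT}.

\begin{lemma}\label{lem:scalar}
Let $(\Lambda,b)$ be a real controllable single-input pair, with the spectrum of $\Lambda$ in the open right half plane, and let $X$ solve $\Lambda X+X\Lambda^T=bb^T$. Let $0<\nu\leq1$, put $S_\nu=S(-\nu\pi/2,\nu\pi/2)$, and let $M$ be a real polynomial in $\Lambda$. There is a scalar $m\in\RH$ with $m(\Lambda)=M$ and $m(i\omega)\in S_\nu$ on $[0,\infty]$ if and only if
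\begin{equation}\label{power}
\text{the spectrum of $M$ lies in $S_\nu$}\quad\text{and}\quad \He(M^{1/\nu}X)>0,
\end{equation}
where the power is the principal one.
\end{lemma}

\begin{proof}
For a vector $v$, let $w_v(s)=b^T(sI+\Lambda^T)^{-1}v$. For any bounded analytic $f$ on the right half plane,
\begin{equation}\label{gram}
\langle fw_v,w_v\rangle=\frac1{2\pi}\int f(i\omega)\,v^*(\Lambda-i\omega I)^{-1}bb^T(\Lambda^T+i\omega I)^{-1}v\,d\omega=v^*f(\Lambda)Xv .
\end{equation}
This is Parseval's identity when $f=1$. The general case follows because $(f(s)I-f(\Lambda))(\Lambda-sI)^{-1}$ belongs to $\mathcal{H}_2$.

If $m$ exists, it maps the closed right half plane into the convex sector $S_\nu$. Then $f=m^{1/\nu}$ has positive real part and $f(\Lambda)=M^{1/\nu}$. So (\ref{gram}) gives (\ref{power}).

Conversely, assume (\ref{power}). Choose $f_0\in\RH$ with $f_0(\Lambda)=M^{1/\nu}$, and let $\vartheta$ be the real Blaschke product whose zeros are the eigenvalues of $\Lambda$, with multiplicities. The functions $w_v$ form the space $\mathcal{H}_2\ominus\vartheta\mathcal{H}_2$. By (\ref{gram}) and the scalar case of Lemma~\ref{lem:np}, there is $f\in f_0+\vartheta\RH$ with positive real part on the extended axis. Then $f^\nu$ takes values in $S_\nu$, and $f^\nu(\Lambda)=M$. Approximate $f^\nu$ uniformly by a real polynomial in $z$, and restore the value at $\Lambda$ by adding a small real polynomial in $z$ of fixed degree. This gives $m$.
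\end{proof}

Now let $\Lambda$ be the companion matrix of $d$, let $b$ be a real cyclic vector for it, and let $X$ be as in Lemma~\ref{lem:scalar}. For $k=0,\dots,N-1$, let $L_k$ be the matrix of the Hermitian form $w\mapsto\He\langle z^kT_1w,w\rangle$ in a fixed basis of $\mathcal{M}$. For $p\in\mathbb{R}^N$, define
\[
L(p)=\sum_{k=0}^{N-1}p_kL_k,\qquad M(p)=\sum_{k=0}^{N-1}p_k\,z(\Lambda)^k .
\]
The map $p\mapsto M(p)$ is a linear bijection onto the real polynomials in $\Lambda$.

\begin{theorem}\label{thm:pick}
Let $\pi/2<\alpha\leq\pi$ and $\nu=2\alpha/\pi-1$. There is $Q\in\RH$ satisfying (\ref{spec}) if and only if the following two conditions hold.
\begin{enumerate}[(a)]
\item At each of the finitely many $\omega\in[0,\infty]$ where $\det T_2\det T_3$ vanishes, there is $|\theta|<\alpha-\pi/2$ such that $\He(e^{i\theta}x^*T_1(i\omega)x)>0$ for all nonzero $x\in\ker T_2(i\omega)^*\cup\ker T_3(i\omega)$.
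\item There is $p\in\mathbb{R}^N$ such that the spectrum of $M(p)$ lies in $S_\nu$ and
\[
L(p)>0,\qquad \He\big(M(p)^{1/\nu}X\big)>0 .
\]
\end{enumerate}
The vectors $p$ in (b) form a convex cone. If $N=0$, condition (b) is void.
\end{theorem}

\begin{proof}
Let $m\in\RH$ be scalar, with $m(\Lambda)=M(p)$. Then $m-\sum_kp_kz^k$ is a stable multiple of $\det\Theta_2\det\Theta_3$. Its product with $T_1$ therefore has the form $\Theta_2R\Theta_3$ with $R$ stable. By (\ref{orth}), condition (i) of Lemma~\ref{lem:np} for $F=mT_1$ is exactly $L(p)>0$.

Suppose $Q$ exists, and take $(m,R)$ from Theorem~\ref{thm:convex}. Lemma~\ref{lem:np} gives $L(p)>0$, as well as (a) with $\theta=\angle m(i\omega)$. Lemma~\ref{lem:scalar} gives the rest of (b).

Conversely, assume (a) and (b). Lemma~\ref{lem:scalar} gives $m$ with values in $S_\nu$ and $m(\Lambda)=M(p)$; if $N=0$, take $m=1$. Then $F=mT_1$ satisfies (i). It also satisfies (ii) at $\omega=0$ and $\omega=\infty$. Indeed, at these frequencies $m$ is positive and the data are real, so (a) holds for $-\theta$ as well as $\theta$, and hence for $\theta=0$.

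Let $\omega_1,\dots,\omega_l$ be the remaining frequencies in (a), with angles $\theta_1,\dots,\theta_l$. Apply Theorem~\ref{thm:interp} with $n=1$ and $\mathcal{U}_\omega=S_\nu$ to change the value of $m$ at $i\omega_1$ to $e^{i\theta_1}$. Then do the same at $\omega_2$, and so on. Each step changes $m$ arbitrarily little near the spectrum of $\Lambda$ and at the other listed frequencies. By Cauchy's formula, it also changes $m(\Lambda)$ arbitrarily little. The strict inequalities already obtained therefore persist. At the end, $F=mT_1$ satisfies both (i) and (ii). Lemma~\ref{lem:np} provides $R$ satisfying (\ref{convex}), and we take $Q=R/m$.

Finally, by Lemma~\ref{lem:scalar}, the matrices satisfying (\ref{power}) form the image of a convex cone of functions under the linear map $m\mapsto m(\Lambda)$. This proves the convexity.
\end{proof}

In view of Lemma~\ref{lem:spec}, bisection on $\alpha$ in Theorem~\ref{thm:pick} finds the largest phase uncertainty below $\pi/2$ that any controller can tolerate. The proof also constructs a controller.

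\begin{eg}
Let $a>1$, and let $P$ be real and positive definite with extreme eigenvalues $\underline{\lambda}\leq\overline{\lambda}$. Suppose the achievable closed loops are the $T\in\RH$ with $T(1)=I$ and $T(a)=P$. This is the case
\[
T_2=\frac{(s-1)(s-a)}{(s+1)(s+a)}I,\qquad T_3=I .
\]
Only the ratio $t=m(a)/m(1)$ matters. By Lemma~\ref{lem:scalar} with $\Lambda=\mathrm{diag}\{1,a\}$, it ranges over $(a^{-\nu},a^\nu)$. Condition (i) of Lemma~\ref{lem:np} reads
\[
\begin{bmatrix}I&(I+tP)/(1+a)\\(I+tP)/(1+a)&tP/a\end{bmatrix}>0,
\]
that is, $a^{-1}I<tP<aI$. Hence (\ref{spec}) is achievable if and only if
\[
a^{-2\alpha/\pi}<\underline{\lambda},\qquad \overline{\lambda}<a^{2\alpha/\pi},\qquad \overline{\lambda}/\underline{\lambda}<a^2 .
\]
For $P=\mathrm{diag}\{a^{3/2},1\}$, no controller makes the loop positive real. Nevertheless, every phase uncertainty below $\pi/4$ can be tolerated, and no larger one. The third inequality has no scalar analogue.

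When $\alpha/\pi$ is irrational, the set of $(a,\overline{\lambda})$ with $\overline{\lambda}<a^{2\alpha/\pi}$ is not semialgebraic. By the Tarski--Seidenberg theorem, the fractional power in Theorem~\ref{thm:pick} therefore cannot be replaced by finitely many Riccati equations or LMIs that depend polynomially on the data.
\end{eg}

\section{Conclusions}
We have shown that $\pi-\Phi_\infty(G)$ is the exact robustness margin of a stable system against phase-bounded perturbations, just as $\|G\|_\infty^{-1}$ is against gain-bounded ones. The interpolation theorem behind this result applies to any open frequency-wise specification with connected sections. Together with a small LMI, it yields an exact test under simultaneous gain and phase bounds. We have also shown that robust stabilization against phases below $\pi/2$ is a convex problem, and that it is finite-dimensional for square plants.

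The finite-dimensional criterion has two limitations. When $T_2$ is tall or $T_3$ is wide, the multiplier enters at all frequencies, and we obtain only a convergent sequence of LMIs. When the perturbation phases exceed $\pi/2$, the closed-loop specification is one of the convex cones of \cite{WCKQ}, and Theorem~\ref{thm:pick} does not apply. Synthesis under simultaneous gain and phase bounds on the perturbation is not treated here.

\end{document}
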